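\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}[1]{\noindent\textbf{Proof of #1.}\ }{\hfill$\Box$\medskip}
\newcommand{\ov}{\overline}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}

\title{Symmetric Pascal matrices modulo $p$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the formula of Bacher and Chapman
\cite{BC} for characteristic polynomials of symmetric Pascal matrices
modulo a prime. We obtain the formula by taking determinants in a single
product of two matrices. We then use the same idea to prove two
conjectures from their paper.

Let $P(n)$ be the $n\times n$ matrix with entries
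$$p_{i,j}=\binom{i+j}{i},\qquad 0\le i,j<n,$$
and put $\chi_n(t)=\det(tI-P(n))$. The letters $I$ and $O$ stand for
identity and zero matrices of the appropriate size, and an empty
determinant equals~$1$. For a square matrix $M$, we write $\ov M$ for the
matrix obtained by reversing the order of both its rows and its columns.
Thus $\ov M$ is conjugate to $M$.

Throughout, $q$ is a power of a prime $p$, and $\ep\in\{-1,0,1\}$ is
defined by $\ep\equiv q\pmod 3$. Some exponents below can be negative, so
congruences modulo $p$ are to be read as equalities in $\F_p(t)$.

We start from three known facts about $P(q)$, all of which we prove afresh.

\begin{prop}\label{basic}
The matrix $P=P(q)$ has the following properties over $\F_p$.

(i) $p_{i,j}=0$ if $0\le i,j<q$ and $i+j\ge q$.

(ii) $P^2=\ov P$ and $P^3=I$.

(iii) $\chi_q(t)=(t^2+t+1)^{(q-\ep)/3}(t-1)^{(q+2\ep)/3}$.
\end{prop}

The main theorem of \cite{BC} (Theorem 1.3 there) describes what happens
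when the last $k$ rows and columns of $P(q)$ are deleted.

\begin{thm}[Bacher and Chapman]\label{minus}
For $0\le k\le q/2$,
$$\chi_{q-k}(t)\equiv
(t^2+t+1)^{(q-\ep)/3-k}\,(t-1)^{(q+2\ep)/3-k}\,
\det(t^2I+P(k))\pmod p.$$
\end{thm}

The proof in \cite{BC}, which is the only earlier one that we know,
builds two auxiliary $\F_p[X]$-modules and maps them to the modules
defined by $P(q)$ and $P(q-k)$. It finds the ranks of these maps from a
binomial determinant, and then compares their cokernels if $k\le q/3$ and
their kernels if $k\ge q/3$. The value of $\chi_q$ is obtained there from
Kronecker products, a trace computation and quadratic reciprocity.

None of these steps is needed. Since $P^3=I$, the inverse of $tI-P$ is
$(t^2I+tP+P^2)/(t^3-1)$, and the matrix $t^2I+\ov{P(k)}$ can be seen in
the lower right corner of the numerator. The theorem is therefore an
instance of Jacobi's identity for the minors of an inverse matrix. We
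compute $\chi_q$ by a change of variable which makes $P$ triangular. The
argument is the same for all $p$ and all $k$.

The same inverse also shows what happens when $k$ rows and columns are
added. Conjecture 1.6 of \cite{BC} asks for polynomials $c_k(t)$,
independent of $q$, with the properties listed in the next theorem.

\begin{thm}\label{plus}
The polynomial
$$c_k(t)=\det\bigl((t^4-2t)I+(1-2t^3)P(k)\bigr)\in\Z[t]$$
is monic of degree $4k$ and satisfies $t^{4k}c_k(1/t)=c_k(t)$. For
$0\le k\le q/2$,
$$\chi_{q+k}(t)\equiv
(t^2+t+1)^{(q-\ep)/3-k}\,(t-1)^{(q+2\ep)/3-k}\,c_k(t)\pmod p.$$
\end{thm}

For example, $c_1(t)=t^4-2t^3-2t+1$ and
$$c_2(t)=t^8-6t^7+4t^6-4t^5+15t^4-4t^3+4t^2-6t+1,$$
in agreement with the list in \cite{BC}. Reduction modulo $3$ gives
Conjecture 1.7 of that paper.

\begin{cor}\label{three}
For every $k\ge0$,
$$c_k(t)\equiv(t+1)^{3k}\det(tI+P(k))\pmod 3.$$
\end{cor}

We know of no earlier proof of either conjecture.

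\begin{rem}
{\rm The statements in Proposition \ref{basic} all appear in \cite{BC}.
The substitution that we use to prove them is a one-variable form of the
symmetric power of a $2\times2$ matrix used there. For $q=p$, the Jordan
form of $P(q)$ was studied earlier by Strauss \cite{S}, and Waterhouse
\cite{W} explained it by means of an underlying map. (These two papers
are cited from memory, and nothing below depends on them.) Eigenvalues of
binomial matrices of this kind were already computed by Carlitz \cite{C}.
Jacobi's identity and the Schur complement are classical, see
\cite[Section 0.8]{HJ}. Our contribution is to apply them to $tI-P(q)$.}
\end{rem}

Section 2 proves Proposition \ref{basic} and Theorem \ref{minus}, using
no outside results.

Section 3 proves Theorem \ref{plus} and Corollary \ref{three}.

\section{Proofs of Proposition \ref{basic} and Theorem \ref{minus}}

In this section we work over an algebraic closure of $\F_p$. There we have
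$(1-x)^q=1-x^q$ and $(-1)^{q-1}=1$.

\medskip

\begin{pf}{Proposition \ref{basic}}
Define a linear operator $S$ on the polynomials in $x$ of degree less
than $q$ by
$$Sf(x)=(1-x)^{q-1}f\Bigl(\frac1{1-x}\Bigr).$$
For $0\le j<q$,
\begin{equation}\label{column}
Sx^j=(1-x)^{q-1-j}=\frac{1-x^q}{(1-x)^{j+1}}
=(1-x^q)\sum_{i\ge0}p_{i,j}x^i .
\end{equation}
Comparing coefficients of $x^i$ for $i<q$, we see that $P$ is the matrix
of $S$ in the basis $1,x,\dots,x^{q-1}$. As $Sx^j$ has degree $q-1-j$,
this proves (i).

The substitution $x\mapsto1/(1-x)$ sends $1-x$ to $-x/(1-x)$. Hence, when
$j+m=q-1$, the operator $S$ acts by
$$x^j\longmapsto(1-x)^m\longmapsto x^m(x-1)^j\longmapsto x^j,$$
and so $P^3=I$. Exchanging $j$ and $m$ gives
$$S^2x^{q-1-j}=x^j(x-1)^m=x^{q-1}(1-1/x)^m
=\sum_{i<q}p_{i,j}x^{q-1-i},$$
which says that $P^2=\ov P$. This proves (ii).

Let $\om$ be a root of $t^2+t+1$ (so $\om=1$ if $p=3$) and put $y=x+\om$.
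Since $1+\om=-\om^2$, we have
$$Sy^j=(1+\om-\om x)^j(1-x)^{q-1-j}=(\om y)^j(\om^2+y)^{q-1-j}.$$
The term of lowest degree in $y$ is $\om^{2q-2-j}y^j$. Thus $S$ is
triangular in the basis $1,y,\dots,y^{q-1}$, and
$$\chi_q(t)=(t-\om^{q-1})(t-\om^{q})\cdots(t-\om^{2q-2}).$$
Any three consecutive factors have product $t^3-1$. Removing such triples
from the right leaves $1$, $t-1$ or $(t-\om)(t-\om^2)=t^2+t+1$, according
as $q\equiv0$, $1$ or $2\pmod3$. This proves (iii).
\end{pf}

\begin{pf}{Theorem \ref{minus}}
Put $N=t^2I+tP+\ov P$. By Proposition \ref{basic}(ii),
\begin{equation}\label{inverse}
(tI-P)N=(t^3-1)I.
\end{equation}
Since $k\le q/2$, the lower right $k\times k$ corner of $P$ is zero by
Proposition \ref{basic}(i). The same corner of $\ov P$ is $\ov{P(k)}$,
so that of $N$ is $t^2I+\ov{P(k)}$.

Now replace the first $q-k$ columns of $N$ by those of the identity
matrix. Equation (\ref{inverse}) becomes
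$$(tI-P)
\begin{pmatrix}I&*\\ O&t^2I+\ov{P(k)}\end{pmatrix}
=\begin{pmatrix}tI-P(q-k)&O\\ *&(t^3-1)I\end{pmatrix},$$
with diagonal blocks of sizes $q-k$ and $k$. Taking determinants, we get
$$\chi_q(t)\det(t^2I+P(k))=\chi_{q-k}(t)\,(t^3-1)^k.$$
Dividing by $(t^3-1)^k$ and inserting Proposition \ref{basic}(iii) gives
the theorem.
\end{pf}

\section{Proofs of Theorem \ref{plus} and Corollary \ref{three}}

\begin{pf}{Theorem \ref{plus}}
Write $A=P(k)$, $a=t^4-2t$ and $b=1-2t^3$, so that $c_k(t)=\det(aI+bA)$.

We begin with the congruence, working over $\F_p(t)$. For $0\le j<q$,
column $j$ of the infinite Pascal matrix has generating function
$(1-x)^{-j-1}$, and column $q+j$ has generating function
$(1-x)^{-q-j-1}$. By (\ref{column}) these are
$$\frac{Sx^j}{1-x^q}=(1+x^q+\cdots)\,Sx^j\quad\text{and}\quad
\frac{Sx^j}{(1-x^q)^2}=(1+2x^q+\cdots)\,Sx^j.$$
If $E$ consists of the first $k$ columns of the $q\times q$ identity
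matrix, it follows that
$$P(2q)=\begin{pmatrix}P&P\\ P&2P\end{pmatrix}
\quad\text{and}\quad
P(q+k)=\begin{pmatrix}P&PE\\ E^\top P&2A\end{pmatrix}.$$
Block elimination in $tI-P(q+k)$, together with (\ref{inverse}), gives
$$\chi_{q+k}(t)=\chi_q(t)\,
\det\Bigl(tI-2A-\frac{E^\top PNPE}{t^3-1}\Bigr).$$
By Proposition \ref{basic}(ii) we have $PNP=t^2\ov P+tI+P$. The upper
left $k\times k$ corner of $\ov P$ is zero, because the lower right
corner of $P$ is. Hence $E^\top PNPE=tI+A$. Since
$$(t^3-1)(tI-2A)-(tI+A)=aI+bA,$$
we obtain $\chi_{q+k}(t)=\chi_q(t)\,c_k(t)/(t^3-1)^k$. The congruence now
follows from Proposition \ref{basic}(iii).

For the remaining assertions we work over $\Z$. The matrix $aI+bA$ is
$t^4I$ plus terms of lower degree, so $c_k$ is monic of degree $4k$. We
recall the known fact (see \cite{L} and \cite{BC}) that $A$ has
determinant $1$ and is conjugate to its inverse. Indeed, let $T$ be the
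unipotent $k\times k$ matrix with entries $\binom ij$, and let $D$ be the
diagonal matrix with entries $(-1)^i$. Vandermonde's convolution gives
$A=TT^\top$, and binomial inversion gives $T^{-1}=DTD$. Thus $\det A=1$
and
$$A^{-1}=DT^\top TD=(TD)^{-1}A\,(TD).$$
The map $f(t)\mapsto t^4f(1/t)$ exchanges $a$ and $b$, and therefore
$$t^{4k}c_k(1/t)=\det(bI+aA)=\det(aI+bA^{-1})=\det(aI+bA)=c_k(t).$$
This completes the proof.
\end{pf}

\begin{pf}{Corollary \ref{three}}
Modulo $3$ we have $t^4-2t\equiv t(t+1)^3$ and $1-2t^3\equiv(t+1)^3$.
The matrix defining $c_k(t)$ is thus congruent to $(t+1)^3(tI+P(k))$.
\end{pf}

\end{document}
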